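\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\GM}{{\rm GM}^*(\omega_2)}

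\title{Specialising Trees Without Collapsing Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that under PFA every tree of height $\omega_2$ without cofinal branches, whatever its size, is specialised by a strongly proper forcing with finite conditions that preserves all cardinals and cofinalities. This answers a question of L\"ucke in its original form. It improves a theorem of Mohammadpour, whose forcing collapses the tree to size $\aleph_2$. Our forcing has the $\aleph_3$-chain condition, which is optimal. We also show that guessing models alone do not give the same conclusion, and we characterise in ZFC the trees that can be specialised by a forcing strongly proper for stationarily many internally club models.

\medskip\noindent\textbf{MSC.} 03E05, 03E35, 03E57
\end{abstract}

\section{Introduction}

Baumgartner, Malitz and Reinhardt \cite{BMR} proved that a tree of height $\omega_1$ without cofinal branches can be specialised by a c.c.c.\ forcing. The width of the tree is irrelevant, and no cardinal is collapsed. At height $\omega_2$ there are obstructions other than branches. For instance, $\square_{\omega_1}$ yields an $\omega_2$-Aronszajn tree that stays non-special in every outer model with the same $\aleph_1$ and $\aleph_2$, see \cite{SS}. On the positive side, Laver and Shelah \cite{LS} used a weakly compact cardinal to obtain a model of CH in which all $\omega_2$-Aronszajn trees are special. L\"ucke \cite{Lu} showed that, under CH, the natural specialising forcing with countable conditions has the $\aleph_2$-chain condition exactly when the tree has no ascending path of countable width.

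Under PFA, no tree of height $\omega_2$ without cofinal branches has such a path, but the countable conditions collapse $\aleph_2$. L\"ucke asked whether PFA implies that all these trees are \emph{specialisable}. His definition requires the forcing to preserve all cardinals up to the size of the tree.

Building on Neeman's partial specialisation with finite conditions \cite{Ne17}, Mohammadpour \cite{Mo1} specialised each such tree by a proper, $\aleph_2$-preserving forcing with finite conditions and the $\omega_1$-approximation property. He used only $\GM$, the consequence of PFA asserting that there are stationarily many internally club guessing models. The sequel \cite{Mo2} treats trees of height $\kappa^{++}$. As noted in \cite{Mo1}, that forcing collapses the tree to size $\aleph_2$, so L\"ucke's question remained open for larger trees. We settle it.

\begin{thmA}
Assume {\rm PFA}. Every tree of height $\omega_2$ without cofinal branches is specialised by a strongly proper forcing with finite conditions that preserves all cardinals and cofinalities. The forcing has the $\aleph_3$-chain condition and the $\omega_1$-approximation property.
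\end{thmA}

This follows from a ZFC theorem about a single tree. Say that a model $N$ of size $\aleph_1$ containing $T$ \emph{omits} $T$ if no node of height $N\cap\omega_2$ has all its predecessors in $N$. A guessing model omits each of its trees of height $\omega_2$ without cofinal branches.

\begin{thmB}
Let $T\in H_\theta$ be a tree of height $\omega_2$, where $\theta>\omega_2$ is regular. Suppose that stationarily many internally club models $N\prec H_\theta$ omit $T$.
\begin{enumerate}
\item $T$ is specialised by a strongly proper, $\aleph_2$-preserving forcing with the $(2^{\aleph_1})^+$-chain condition.
\item If $|T|=\aleph_2$, then $T$ is also specialised by a forcing of size $\aleph_2$ that preserves all cardinals and cofinalities, whatever the value of $2^{\aleph_1}$.
\end{enumerate}
Both forcings have finite conditions and the $\omega_1$-approximation property.
\end{thmB}

It is natural to ask whether the chain condition in Theorem A can be improved, whether $\GM$ suffices there, and how far the hypothesis on $T$ can be weakened. The next theorem addresses these questions in turn.

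\begin{thmC}\leavevmode
\begin{enumerate}
\item A proper forcing that specialises a non-special tree of height $\omega_2$ has an antichain of size $2^{\aleph_0}$ below every condition.
\item Add more than $\aleph_2$ Cohen reals to a model of {\rm PFA}. In the extension $\GM$ holds, and every tree of height $\omega_2$ without cofinal branches is specialised by a cofinality-preserving forcing. However, for one such tree of size $\aleph_2$, every proper forcing that specialises it collapses $2^{\aleph_0}$ to size at most $\aleph_2$.
\item The following are equivalent for a tree $T$ of height $\omega_2$.
\begin{enumerate}
\item $T$ is specialised by a forcing that, for all large regular $\theta$, is strongly proper for stationarily many internally club $N\prec H_\theta$.
\item For all large regular $\theta$ there are stationarily many internally club $N\prec H_\theta$ with this property: every node of height $N\cap\omega_2$ whose predecessors all lie in $N$ belongs to an antichain $A\in N$.
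\end{enumerate}
The forcing in {\rm (a)} can then be chosen strongly proper for countable models too.
\end{enumerate}
\end{thmC}

Unlike the forcings of \cite{Ne17,Mo1}, ours carries no partial specialising function. We show that a generic system of models omitting $T$ already makes $T$ special, by Todor\v cevi\'c's pressing down lemma for trees. A single $\in$-chain of models would collapse $|T|$, so we attach to each uncountable model an isomorphic \emph{twin}, which receives a copy of everything below that model.

The chains of models of two types and their decorations are due to Neeman \cite{Ne14}, and the version with non-transitive models to Veli\v ckovi\'c and Venturi \cite{VV}. The use of isomorphic copies to obtain a chain condition goes back to Todor\v cevi\'c \cite{To85b}, and underlies the symmetric systems of Asper\'o and Mota \cite{AM}. Symmetric systems of two types, with preservation properties like ours, have been developed by Gallart \cite{Ga}. Our poset is a variant of this idea, for which we give complete proofs.

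Section \ref{s:pre} collects the preliminaries. In Section \ref{s:side} we define the forcing and prove that it preserves cardinals, and in Section \ref{s:gen} we show that it specialises the tree. Section \ref{s:opt} contains the tools for the optimality results. The three theorems are proved in Section \ref{s:con}.

\section{Preliminaries}\label{s:pre}

We write $q\le p$ when $q$ is the stronger condition. For a model $N$ of size $\aleph_1$ with $\omega_1\subseteq N$, we let $\delta_N$ be the ordinal $N\cap\omega_2$.

\subsection{Trees}

Let $T$ be a tree of height $\omega_2$. We put $b_t=\{s\in T:s<_Tt\}$ and $\bar b_t=b_t\cup\{t\}$, and we write $T_{\le\gamma}$ for the set of nodes of height at most $\gamma$. A set $X\subseteq T$ is \emph{special} if some function $f\colon X\to\omega_1$ is injective on chains. A forcing \emph{specialises} $T$ if it forces that there is such a function from $T$ to $\omega_1^V$.

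A union of $\aleph_1$ special sets is special, and so is any set of bounded height. If each member of $X$ has only countably many predecessors in $X$, then $X$ is special, being a tree of height at most $\omega_1$. In particular, a set without uncountable chains is special.

The next lemma is a form of Todor\v cevi\'c's pressing down lemma \cite{To81,To85a}. We include a proof of the version we need.

\begin{lemma}\label{l:press}
Let $C\subseteq\omega_2$ be a club, and let $X_u\subseteq T$ be special for each $u\in T$. Suppose that every node $t$ whose height is in $C$ and has cofinality $\omega_1$ belongs to $X_u$ for some $u<_Tt$. Then $T$ is special.
\end{lemma}

\begin{proof}
Enlarge the sets so that $X_u$ includes $X_v$ for all $v<_Tu$, and includes $T_{\le\gamma}$ for the least $\gamma\in C$ above $\hgt(u)$. The hypothesis now holds for all nodes whose height has cofinality $\omega_1$. Let $f_u$ witness that $X_u$ is special.

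For $X\subseteq T$, let $X^*$ be the set of nodes $w$ of nonzero limit height such that $X\cap b_w$ is cofinal in $b_w$. We claim that if $X$ is special, as witnessed by $f$, then so is $X^*$. If $w\in X^*$ has height of cofinality $\omega_1$, pick $v\in X\cap b_w$ with $w\in X_v$, and give $w$ the colour $(f(v),f_v(w))$. Comparable nodes of the same colour have the same $v$, and hence are equal. If $w\in X^*$ has height of cofinality $\omega$, pick $\varepsilon<\omega_1$ such that $\{v\in X\cap b_w:f(v)<\varepsilon\}$ is cofinal in $b_w$. An uncountable chain of nodes with the same $\varepsilon$ would give an uncountable chain on which $f$ is below $\varepsilon$. This proves the claim.

Put $Y_u=X_u\cup X_u^*$, and let $h_u$ witness that $Y_u$ is special. If $u<_Tt$, then $Y_u\cap\bar b_t$ has a greatest element, which is above $u$. For $t\in T$, define a continuous increasing sequence in $\bar b_t$ as follows. Let $u_0(t)=\min\bar b_t$ and, as long as $u_\alpha(t)\ne t$, let
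\[
u_{\alpha+1}(t)=\max\big(Y_{u_\alpha(t)}\cap\bar b_t\big).
\]
The sequence reaches $t$ at a countable stage $o(t)$. Otherwise $u_{\omega_1}(t)$ would belong to $X_{u_\alpha(t)}$ for some $\alpha<\omega_1$, and so would be at most $u_{\alpha+1}(t)$. Choose $\varepsilon(t)<\omega_1$ above $h_{u_\alpha(t)}(u_{\alpha+1}(t))$ for all $\alpha<o(t)$.

It suffices to show that no increasing sequence $\langle t_i:i<\omega_1\rangle$ has constant values $o$ and $\varepsilon$. Given one, we prove by induction on $\alpha\le o$ that $u_\alpha(t_i)$ is eventually constant in $i$. This is clear for $\alpha=0$ and for limit $\alpha$. Once $u_\alpha(t_i)$ has the constant value $u$, the nodes $u_{\alpha+1}(t_i)$ form a non-decreasing sequence in $Y_u$ on which $h_u$ is below $\varepsilon$. So this sequence is eventually constant too. The case $\alpha=o$ is a contradiction.
\end{proof}

\subsection{Strong Properness and the Approximation Property}

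A condition $p\in\PP$ is \emph{strongly $X$-generic} if for every $q\le p$ there is $\bar q\in X\cap\PP$ all of whose extensions in $X$ are compatible with $q$. The forcing is \emph{strongly proper for $X$} if every condition in $X$ has a strongly $X$-generic extension. It is \emph{strongly proper} if this holds for club many countable $X$.

A forcing has the \emph{$\omega_1$-approximation property} if every new set of ordinals has a new intersection with some countable set of the ground model. The following is standard, see \cite{Mi} and \cite[Section 2.2]{Mo1}.

\begin{fact}\label{f:sp}
Let $\PP\subseteq H$. If $\PP$ is strongly proper for stationarily many countable subsets of $H$, then it preserves $\aleph_1$ and has the $\omega_1$-approximation property. If it is strongly proper for stationarily many $N\subseteq H$ of size $\aleph_1$ with $\omega_1\subseteq N$, then it preserves the regularity of $\aleph_2$.
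\end{fact}

\subsection{Guessing Models}

A model $N\prec H_\theta$ is \emph{internally club}, or IC, if it is the union of a continuous $\in$-chain $\langle N_i:i<\omega_1\rangle$ of countable elementary submodels. It is \emph{guessing} if the following holds for every subset $x$ of a member of $N$: if $x\cap a\in N$ for all countable $a\in N$, then $x\cap N=y\cap N$ for some $y\in N$. The principle $\GM$ says that the guessing IC models are stationary in $\mathcal P_{\omega_2}(H_\theta)$ for all large regular $\theta$.

\begin{fact}[\cite{VW,Vi,Ve}]\label{f:pfa}
{\rm PFA} implies $\GM$ and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\end{fact}

\begin{definition}
A model $N$ of size $\aleph_1$ with $\omega_1\subseteq N$ \emph{omits} $T$ if $N\cap T$ is downward closed and no node $t$ of height $\delta_N$ satisfies $b_t\subseteq N$.
\end{definition}

Downward closure is automatic when $T\in N\prec H_\theta$. The next lemma is the usual derivation of the tree property from guessing models.

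\begin{lemma}\label{l:omit}
If $N\prec H_\theta$ is a guessing IC model and $T\in N$ has no cofinal branches, then $N$ omits $T$.
\end{lemma}

\begin{proof}
Suppose that $\hgt(t)=\delta_N$ and $b_t\subseteq N$. If $a\in N$ is countable, then the heights in $a\cap T$ are bounded below $\delta_N$. So $a\cap b_t=a\cap b_u\in N$ for some $u\in b_t$. Hence $b_t=b\cap N$ for some $b\in N$. By elementarity, $b$ is a chain that meets every level of $T$, a contradiction.
\end{proof}

\section{Side Conditions With Twins}\label{s:side}

We shall apply the construction to several families of models, so we first list what it needs.

\begin{definition}
A \emph{frame} is a triple $(H,\E^0,\E^1)$ with the following properties.
\begin{enumerate}
\item $H\supseteq\omega_2$ is a transitive model of ZFC without the power set axiom. For each $x\in H$ of size at most $\aleph_1$, it contains a bijection between $x$ and $|x|$.
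\item $\E^0\subseteq H$ is a stationary set of countable elementary submodels of $H$.
\item $\E^1\subseteq H$ is a stationary set of elementary submodels $N$ of $H$ with $|N|=\aleph_1$ and $\omega_1\subseteq N$.
\item If $N\in\E^1$, $M\in\E^0$ and $N\in M$, then $N\cap M\in\E^0\cap N$.
\end{enumerate}
\end{definition}

Fix a frame. In this section and the next, a \emph{model} is a member of $\E^0\cup\E^1$. Those in $\E^0$ are \emph{small} and those in $\E^1$ are \emph{large}. If $K\in L$ are models, then $K\subseteq L$ unless $K$ is large and $L$ is small. If a large model $N$ belongs to a model $L$, then $\delta_N\in L$.

\subsection{Strings and Flips}

\begin{definition}
Two large models $N$ and $N'$, possibly equal, are \emph{twins} if there is an isomorphism
\[
\Psi\colon(N,\in,\E^0\cap N,\E^1\cap N)\to(N',\in,\E^0\cap N',\E^1\cap N')
\]
that is the identity on $N\cap N'$.
\end{definition}

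The map $\Psi$ is the unique $\in$-isomorphism, so it belongs to every model containing $N$ and $N'$. We have $\delta_N=\delta_{N'}$, and $\Psi(x)=\Psi[x]$ for each $x\in N$ of size at most $\aleph_1$. If $K,K'\in N$ are twins via $\Phi$, then $\Psi(K)$ and $\Psi(K')$ are twins via $\Psi\Phi\Psi^{-1}$.

\begin{definition}
A \emph{string} is a finite sequence $p=\langle(K_i,K_i',d_i):i<n\rangle$ such that:
\begin{enumerate}
\item each $K_i$ is a model; $K_i'$ is a twin of $K_i$ if $K_i$ is large, and $K'_i=K_i$ otherwise;
\item each $d_i$ is a finite subset of $H$;
\item $(K_i,K_i',d_i)\in K_{i+1}$ whenever $i+1<n$.
\end{enumerate}
We call $K_i$ an \emph{entry} of $p$, with \emph{twin} $K_i'$ and \emph{decoration} $d_i$. We write $p\sqsubseteq q$ if every entry of $p$ is an entry of $q$ with the same twin and a decoration at least as large.
\end{definition}

The entries are listed in order of rank. For an entry $K$, let $p_{<K}$ be the part of $p$ before $K$; the notations $p_{>K}$ and $p_{\ge K}$ are similar. If $N$ is a large entry, then $p_{<N}\in N$. If $M$ is a small entry and $K$ is an earlier entry with only small entries in between, then the triple of $K$ belongs to $M$.

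\begin{definition}
Let $(N,N',d)$ be a term of a string $p$, with $N$ large, and let $\Psi\colon N\to N'$ be the isomorphism. The \emph{flip} of $p$ at $N$ is the string
\[
\Psi(p_{<N})\cat\langle(N',N,d)\rangle\cat p_{>N}.
\]
We write $p\sim q$ if $q$ arises from $p$ by finitely many flips. We let $\Mod(p)$ be the set of all entries of all strings $q\sim p$.
\end{definition}

A flip is undone by another flip, so $\sim$ is an equivalence relation. Flips do not change the ordinals $\delta_N$ of the large entries.

\begin{lemma}\label{l:flip}
Let $p$ be a string.
\begin{enumerate}
\item If $p$ belongs to a model, then so does every $q\sim p$.
\item If $p\sqsubseteq q$ and $\tilde p\sim p$, then $\tilde p\sqsubseteq\tilde q$ for some $\tilde q\sim q$. In particular, $\Mod(p)\subseteq\Mod(q)$.
\item Let $K$ be the last entry of $p$. If $K$ is small, then $\Mod(p)=\Mod(p_{<K})\cup\{K\}$. If $K$ is large, with isomorphism $\Psi\colon K\to K'$, then $\Mod(p_{<K})\subseteq K$ and
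\[
\Mod(p)=\Mod(p_{<K})\cup\Psi[\Mod(p_{<K})]\cup\{K,K'\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The flip of a string at a given entry is definable in $(H,\in)$, which gives (1). For (2), perform the same flips in $q$. The small case of (3) is clear. If $K$ is large, then $\Psi$ commutes with flips by definability. So the strings equivalent to $p$ are those of the form $s\cat\langle(K,K',d)\rangle$ or $\Psi(s)\cat\langle(K',K,d)\rangle$ with $s\sim p_{<K}$.
\end{proof}

The next lemma is where we use that the isomorphisms fix intersections.

\begin{lemma}\label{l:fix}
Let $Q$ be an entry of a string $p$.
\begin{enumerate}
\item $\Mod(p)\cap Q\subseteq\Mod(p_{<Q})$.
\item Suppose that $Q$ is large, with twin $Q'$, and that $u$ belongs to every large entry after $Q$. If $u$ belongs to a large $Z\in\Mod(p)$ with $\delta_Z\le\delta_Q$, then $u\in Q\cup Q'$.
\end{enumerate}
\end{lemma}

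\begin{proof}
We use induction on the number of entries after $Q$, together with Lemma \ref{l:flip}(3). Let $K$ be the last entry, and let $\Psi\colon K\to K'$ be its isomorphism if it is large.

(1) It suffices to show that each $Z\in\Mod(p)\cap Q$ is in $\Mod(p_{<K})$. By rank, $Z\ne K$, which settles the case of small $K$. If $K$ is large, then $Z\in Q\subseteq K$. So $Z\neq K'$, as $\delta_{K'}=\delta_K\notin K$. If $Z=\Psi(Z_0)$ with $Z_0\in\Mod(p_{<K})$, then $Z\in K\cap K'$, and hence $Z=Z_0$.

(2) If $K=Q$, then $Z\subseteq Q$ or $Z\subseteq Q'$. Suppose that $K\ne Q$. If $Z\in\Mod(p_{<K})$, apply the inductive hypothesis. Otherwise $K$ is large, and $Z=\Psi(Z_0)$ for some $Z_0\in\Mod(p_{<K})$, since $\delta_Z<\delta_K$. Then $u\in K\cap K'$, so $u=\Psi^{-1}(u)\in Z_0$. As $\delta_{Z_0}=\delta_Z$, the inductive hypothesis applies to $Z_0$.
\end{proof}

\subsection{The Forcing and its Basic Properties}

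We require closure under intersections only up to flips.

\begin{definition}\label{d:P}
A condition in $\PP=\PP(H,\E^0,\E^1)$ is a string $p$ with the following property.
\begin{itemize}
\item[$(*)$] If $M$ is a small entry and $N$ is the last large entry before $M$, then $N\cap M\in\Mod(p_{<N})$.
\end{itemize}
We let $q\le p$ if $p\sqsubseteq\tilde q$ for some $\tilde q\sim q$.
\end{definition}

By Lemma \ref{l:flip}(2), $\le$ is transitive, and $q\le p$ implies $\Mod(p)\subseteq\Mod(q)$. Note that $\PP\subseteq H$.

Property $(*)$ is invariant under flips. To see this, let $N$ and $M$ be as in $(*)$. A flip before $N$ does not change $\Mod(p_{<N})$. A flip after $M$ moves $N$, $M$ and $p_{<N}$ by one isomorphism. For the flip at $N$ we have $\Psi\in M$, so
\[
N'\cap M=\Psi(N\cap M)\in\Mod(\Psi(p_{<N})).
\]
Thus a condition may always be replaced by any equivalent string.

For a large entry $N$ of a condition $p$, put $p\rest N=p_{<N}$. This is a condition in $N$. Restriction to a small entry needs some preparation.

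\begin{lemma}\label{l:align}
Let $M$ be a small entry of a condition $p$. By flips before $M$ we can arrange that
\[
p_{<M}=B_0\cat G_1\cat B_1\cat\cdots\cat G_k\cat B_k,
\]
where:
\begin{enumerate}
\item each $B_i$ belongs to $M$, and no entry of any $G_i$ belongs to $M$;
\item $B_0$ has only small entries; for $i\ge1$, $B_i$ consists of a large entry $N_i$ followed by small entries, and $G_i$ begins with $N_i\cap M$;
\item $p\rest M:=B_0\cat\cdots\cat B_k$ is a condition, and $\Mod(p_{<M})\cap M\subseteq\Mod(p\rest M)$.
\end{enumerate}
We then say that $p$ is \emph{aligned at $M$}.
\end{lemma}

\begin{proof}
We use induction on the number of large entries before $M$. If there are none, let $B_0=p_{<M}$. Otherwise let $N$ be the last one. By $(*)$, flips before $N$ make $\bar M=N\cap M$ an entry. By induction, further flips before $\bar M$ align $p$ at $\bar M$, with blocks $B_0,G_1,\dots,B_{k-1}$. Let $G_k$ run from $\bar M$ up to but not including $N$, and let $B_k$ run from $N$ up to but not including $M$.

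Every entry before $N$ is both a member and a subset of $N$. So it belongs to $M$ just when it belongs to $\bar M$, and it has the same intersection with both. No entry of $G_k$ belongs to $\bar M$, by rank. This gives (1) and (2).

Now $p\rest M=(p\rest\bar M)\cat B_k$ is a string, since $p\rest\bar M\in\bar M\subseteq N$. By Lemma \ref{l:fix}(1) and the inductive hypothesis,
\begin{equation}\label{e:mod}
\Mod(p_{<N})\cap M\subseteq\Mod(p_{<\bar M})\cap\bar M\subseteq\Mod(p\rest\bar M).
\end{equation}
If $Y$ is a small entry of $B_k$, then $N\cap Y$ belongs to the left side of \eqref{e:mod}. Hence $p\rest M$ satisfies $(*)$. Finally, the isomorphism of $N$ with its twin belongs to $M$. So the inclusion in (3) follows from \eqref{e:mod} and Lemma \ref{l:flip}(3).
\end{proof}

The amalgamation below follows the pattern of Neeman's \cite{Ne14}.

\begin{lemma}\label{l:amal}
Let $Q$ be an entry of a condition $p$. If $Q$ is small, assume that $p$ is aligned at $Q$. If $q\in Q$ is a condition with $p\rest Q\sqsubseteq q$, then there is a condition $r$ with $p\sqsubseteq r$ and $q\sqsubseteq r$.
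\end{lemma}

\begin{proof}
If $Q$ is large, let $r=q\cat p_{\ge Q}$. For a small entry after $Q$, the last large entry before it is the same in $r$ as in $p$. So $(*)$ follows from Lemma \ref{l:flip}(2).

Suppose that $Q=M$ is small. We use the notation of Lemma \ref{l:align}, and put $G_{k+1}=p_{\ge M}$. Call a large entry $N$ of $q$ \emph{new} if it is not among $N_1,\dots,N_k$. Its \emph{index} is the least $i$ such that $N$ precedes $N_i$, or $k+1$ if there is no such $i$. We obtain $r$ from $q$ in two steps.
\begin{itemize}
\item Insert $G_i$ immediately before $N_i$ for $1\le i\le k$, and append $G_{k+1}$.
\item For each new $N$, of index $i$, let $X_0\in\dots\in X_l$ be the longest initial run of small entries of $G_i$. Insert $N\cap X_0,\dots,N\cap X_l$ immediately before $N$, with empty decorations.
\end{itemize}

In the second step $X_0$ is $N_i\cap M$ or $M$. Thus $N\in X_0\subseteq X_j$ for all $j\le l$, and $N\cap X_0=N\cap M$. The sets $N\cap X_j$ are small models in $N$, and they form an $\in$-chain. For every large entry $N$ of $q$, new or not, the block inserted before $N$ begins with $N\cap M$. This model contains the preceding term of $q$, if there is one. Also, $M$ contains the last term of $q$. Therefore $r$ is a string, and clearly $p,q\sqsubseteq r$.

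To verify $(*)$, let $Y$ be a small entry of $r$ and let $K$ be the last large entry before it. If $Y$ is an entry of $q$, then $K$ is also the last large entry before $Y$ in $q$, and we use $(*)$ for $q$. If $Y$ and $K$ lie in the same $G_i$, we use $(*)$ for $p$.

In the remaining case $Y$ is $X$ or $N\cap X$, where $X$ is in the initial run of some $G_i$ and $N$ is new of index $i$. Then $K$ is an entry of $q$, and $K\cap Y=K\cap X$, because $K\subseteq N$ in the second alternative. If $K$ is new, then its index is $i$, so $K\cap X$ was inserted before $K$. If $K$ is not new, then $K=N_{i-1}$, which is the last large entry before $X$ in $p$. Hence $K\cap X\in\Mod(p_{<K})\subseteq\Mod(r_{<K})$.
\end{proof}

\subsection{Preserving Cardinals}

\begin{proposition}\label{p:sp}
Let $Q$ be a model. Every condition in $Q$ has an extension with $Q$ as an entry, and every condition with $Q$ as an entry is strongly $Q$-generic. Consequently, $\PP$ preserves $\aleph_1$ and $\aleph_2$ and has the $\omega_1$-approximation property.
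\end{proposition}

\begin{proof}
The first statement is Lemma \ref{l:amal} applied to the condition $\langle(Q,Q,\varnothing)\rangle$, whose restriction to $Q$ is empty.

Suppose that $p$ extends a condition with $Q$ as an entry. After flips, $Q$ is an entry of $p$, and $p$ is aligned at $Q$ if $Q$ is small. Then $p\rest Q\in Q\cap\PP$. Let $q\in Q$ extend $p\rest Q$, and choose $\tilde q\sim q$ with $p\rest Q\sqsubseteq\tilde q$. By Lemma \ref{l:flip}(1), $\tilde q\in Q$. Lemma \ref{l:amal} now gives a common extension of $p$ and $q$. The last statement follows from Fact \ref{f:sp}.
\end{proof}

\begin{proposition}\label{p:cc}
$\PP$ is $(2^{\aleph_1})^+$-Knaster.
\end{proposition}

\begin{proof}
Let $\lambda=(2^{\aleph_1})^+$ and let $p_\alpha\in\PP$ for $\alpha<\lambda$. Choose large models $N_\alpha\ni p_\alpha$. As $(2^{\aleph_1})^{\aleph_1}<\lambda$, we may assume that they form a $\Delta$-system with root $R$. The structures
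\[
(N_\alpha,\in,\E^0\cap N_\alpha,\E^1\cap N_\alpha,p_\alpha,x)_{x\in R}
\]
have at most $2^{\aleph_1}$ isomorphism types, so we may assume that they are all isomorphic. For $\alpha<\beta$, the models $N_\alpha$ and $N_\beta$ are then twins. The condition $p_\alpha\cat\langle(N_\alpha,N_\beta,\varnothing)\rangle$ begins with $p_\alpha$, and its flip at $N_\alpha$ begins with $p_\beta$. So it extends both.
\end{proof}

\begin{remark}\label{r:minus}
Let $\PP^-$ consist of the conditions in which every entry is its own twin. Flips act trivially on these conditions, and Lemma \ref{l:amal} introduces no other twins. So Proposition \ref{p:sp} holds for $\PP^-$ as well.
\end{remark}

\section{The Generic Object}\label{s:gen}

Let $G$ be generic for $\PP$ or $\PP^-$, and put $\Mod(G)=\bigcup_{p\in G}\Mod(p)$. By Proposition \ref{p:sp}, every member of $H$ belongs to a small model in $\Mod(G)$, and also to a large one. Define
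\[
D=\{\delta_N:N\in\Mod(G)\cap\E^1\},\qquad g(u)=\min\{\delta_N:u\in N\in\Mod(G)\cap\E^1\}
\]
for $u\in H$. The set $D$ is unbounded in $\omega_2$. Let $C$ be the club of its limit points.

\begin{lemma}\label{l:cont}
If $\delta\in C$ has cofinality $\omega_1$, then $\delta\in D$. In the case of $\PP^-$, the large models in $\Mod(G)$ form an $\in$-chain, and the one corresponding to $\delta$ is the union of its predecessors.
\end{lemma}

\begin{proof}
Take a small $M\in\Mod(G)$ with $\delta\in M$. There is $p\in G$, aligned at $M$, that has a large entry $N$ with $\sup(M\cap\delta)<\delta_N<\delta$. Since $\delta\notin N$, the entry $N$ precedes $M$. Since $\delta_N\notin M$, we have $N\notin M$. So $N$ lies in one of the blocks $G_i$ of Lemma \ref{l:align}, and hence $N_i\cap M\subseteq N$.

Now $\delta_{N_i}$ belongs to $M$ and exceeds $\delta_N$, so $\delta_{N_i}\ge\delta$. A strict inequality would give $\delta\in N_i\cap M\subseteq N$. Thus $\delta_{N_i}=\delta$.

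For $\PP^-$, any two large models in $\Mod(G)$ are entries of one condition, so they form an $\in$-chain. In particular, $N_i$ is determined by $\delta$. Any given $x\in N_i$ may be put into $M$ at the start, and then $x\in N$.
\end{proof}

For the rest of this section, let $T\subseteq H$ be a tree of height $\omega_2$ that is omitted by every large model. A branch $b_t$ leaves each single model $N$ with $\delta_N\le\hgt(t)$. The difficulty is that new twins keep adding such models, and together these might cover $b_t$. The decorations prevent this.

\begin{lemma}\label{l:key}
Let $\delta$ have cofinality $\omega_1$, let $t\in T$ have height $\delta$, and let $p\in\PP$ have a large entry $N_0$ with $\delta_{N_0}=\delta$. Then there are $q\le p$ and $u<_Tt$ such that $q$ forces $g(u)>\delta$.
\end{lemma}

\begin{proof}
Some extension of $p$ has a large entry that contains $t$, and therefore includes $b_t$. Choose $r\le p$ and a large entry $K$ of $r$ with $b_t\subseteq K$, so that $\delta_K$ is as small as possible. As $K$ omits $T$, we have $\delta_K>\delta$. Thus $r$ has a large entry before $K$ whose ordinal is $\delta$. Let $L$ be the entry immediately before $K$.

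If $L$ is large, let $\mathcal Z$ consist of $L$ and its twin. If $L$ is small, let $\mathcal Z$ consist of the large models $Z\in L$ that belong to $\Mod(s)$ for some $s\le r$. In both cases $\mathcal Z$ is countable, and $\delta_Z<\delta_K$ for all $Z\in\mathcal Z$. By the minimality of $\delta_K$, each $Z\cap b_t$ with $Z\in\mathcal Z$ is a proper initial segment of $b_t$. Since $\delta$ has uncountable cofinality, there is $u\in b_t\setminus\bigcup\mathcal Z$. Let $q$ be $r$ with $u$ added to the decoration of $L$. This is a condition, because $u\in K$.

Let $s\le q$. We may assume that $q\sqsubseteq s$. Let $N$ be the last large entry of $s$ that is not after $L$, and let $N'$ be its twin. Then $\delta_N\ge\delta$. Either $N=L$, or $L$ is small and $N,N'\in L$. In both cases $N,N'\in\mathcal Z$, so $u\notin N\cup N'$. Every large entry after $N$ comes after $L$, and so contains $u$. By Lemma \ref{l:fix}(2), no large $Z\in\Mod(s)$ with $\delta_Z\le\delta$ contains $u$. As $s$ was arbitrary, $q$ forces $g(u)>\delta$.
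\end{proof}

\begin{proposition}\label{p:spec}
If every large model omits $T$, then $\PP$ specialises $T$.
\end{proposition}

\begin{proof}
Work in $V[G]$, where $\aleph_1$ and $\aleph_2$ are preserved. For $u\in T$, put $X_u=T_{\le g(u)}$, which is special. Suppose that the height $\delta$ of a node $t$ lies in $C$ and has cofinality $\omega_1$. Then $\delta$ has cofinality $\omega_1$ in $V$, and $\delta\in D$ by Lemma \ref{l:cont}. By Lemma \ref{l:key} and genericity, $g(u)>\delta$ for some $u<_Tt$. Hence $t\in X_u$, and Lemma \ref{l:press} applies.
\end{proof}

\section{Obstructions}\label{s:opt}

\subsection{Large Antichains}

We use a perfect tree of countable models, in the tradition of Baumgartner--Taylor \cite{BT} and Rubin--Shelah \cite{RS}. Let $T$ be a tree of height $\omega_2$, and fix surjections $e_u\colon\omega_1\to\bar b_u$ for $u\in T$.

\begin{definition}
Let $F\colon[\omega_1\cup T]^{<\omega}\to\omega_1$. A \emph{splitting system} for $F$ consists of an ordinal $\varepsilon<\omega_1$ and nodes $u_\sigma$, for nonempty $\sigma\in2^{<\omega}$, such that for every $\sigma\in2^{<\omega}$:
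\begin{enumerate}
\item $F(a)<\varepsilon$ for all finite $a\subseteq\varepsilon\cup\{u_{\sigma\rest k}:1\le k\le|\sigma|\}$;
\item $u_{\sigma0}<_Tu_{\sigma1}$ and $u_{\sigma0}\notin e_{u_{\sigma1}}[\varepsilon]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:split}
If $T$ is not special, then every $F$ has a splitting system.
\end{lemma}

\begin{proof}
For $\varepsilon<\omega_1$, consider the following game of length $\omega$. In round $n$, player I plays a special set $X_n\subseteq T$, and player II plays a node $v_n\notin X_n$. Player II wins if $F(a)<\varepsilon$ for all finite $a\subseteq\varepsilon\cup\{v_n:n<\omega\}$.

Suppose that I has a winning strategy for every $\varepsilon$. Recursively choose $v_n$ outside all the $\aleph_1$ special sets that these strategies play in response to $v_0,\dots,v_{n-1}$. By a closure argument, II wins the resulting play for some $\varepsilon$, a contradiction.

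So fix $\varepsilon$ for which I has no winning strategy. Call a finite sequence $s$ of moves of II \emph{safe} if I has no winning strategy after $s$. The empty sequence is safe. If $s$ is safe, then $F(a)<\varepsilon$ for all finite $a\subseteq\varepsilon\cup\operatorname{ran}(s)$. Moreover, the set $Y$ of those $v$ for which $s\cat v$ is safe is not special, since otherwise I could win by playing it. Hence some $v'\in Y$ has uncountably many predecessors in $Y$, and one of them, $v$, lies outside $e_{v'}[\varepsilon]$. Given the safe sequence $s=\langle u_{\sigma\rest k}:1\le k\le|\sigma|\rangle$, let $u_{\sigma0}=v$ and $u_{\sigma1}=v'$.
\end{proof}

\begin{lemma}\label{l:read}
Let $\QQ$ be proper, let $p\in\QQ$, and let $\dot f$ name a specialising function for $T$. There is a function $F$ with the following property. For every splitting system for $F$ and every $x\in2^\omega$, some $q_x\le p$ forces
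\begin{equation}\label{e:read}
\forall n<\omega\ \big(x(n)=0\iff\dot f(u_{(x\rest n)0})<\varepsilon\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sk$ denote Skolem hulls in a large $H_\chi$, equipped with a well-ordering and with constants for $\QQ$, $p$, $\dot f$, $T$ and $\langle e_u:u\in T\rangle$. Let $F(a)=\Sk(a)\cap\omega_1$. Given a splitting system and $x$, the model
\[
M=\Sk(\varepsilon\cup\{u_{x\rest k}:1\le k<\omega\})
\]
satisfies $M\cap\omega_1=\varepsilon$. Let $q_x\le p$ be $(M,\QQ)$-generic, and let $G$ be a generic filter containing it. Then $M[G]\cap\omega_1=\varepsilon$.

Put $u=u_{(x\rest n)0}$ and $v=u_{(x\rest n)1}$. If $x(n)=0$, then $u\in M$, so $f(u)<\varepsilon$. If $x(n)=1$, then $v\in M$. In this case $f(u)<\varepsilon$ would put $u$ in $M[G]$, as the only predecessor of $v$ with that colour. That would give $u\in e_v[\varepsilon]$, which is false.
\end{proof}

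\subsection{Adding Cohen Reals}

Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS} proved that the guessing model principle survives the addition of Cohen reals. We need the version for individual IC models, so we give the argument. Let $\CC$ be the poset of finite partial functions from a cardinal $\kappa$ to $2$.

\begin{lemma}\label{l:cohen}
Let $N\prec H_\theta$ be a guessing IC model with $\CC\in N$, and let $G\subseteq\CC$ be generic. Then $N[G]$ is a guessing IC model in $V[G]$. Consequently, $\CC$ preserves $\GM$.
\end{lemma}

\begin{proof}
Let $\langle N_i:i<\omega_1\rangle$ witness that $N$ is IC, with $\CC\in N_0$. The models $N_i[G]$ witness that $N[G]$ is IC, and $N[G]\cap V=N$.

It suffices to guess sets of ordinals. Let $\lambda\in N$, and suppose that $p$ forces that $\dot x\subseteq N\cap\lambda$ and that $\dot x\cap a\in N[\dot G]$ for all countable $a\in N[\dot G]$. For each $i$, choose $p_i\le p$ and a name $\dot x_i\in N$ such that $p_i\Vdash\dot x\cap N_i=\dot x_i$. For $i$ in some uncountable set $I$, the $p_i$ have a common part $r\le p$, and the sets $\dom(p_i\setminus r)$ are pairwise disjoint. Write $q\Vdash_s\varphi$ to mean that $q$ is compatible with $s$ and $q\cup s\Vdash\varphi$. Put
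\[
Y=\{(\alpha,q)\in(\lambda\times\CC)\cap N:q\Vdash_r\alpha\in\dot x\}.
\]

Each statement of the forcing language depends on only countably many coordinates. Given $(\alpha,q)\in(\lambda\times\CC)\cap N$, for all but countably many $i\in I$ we have $\alpha\in N_i$, and $\dom(p_i\setminus r)$ avoids both $\dom(q)$ and the coordinates of ``$\alpha\in\dot x$''. For these $i$,
\[
(\alpha,q)\in Y\iff q\Vdash_{p_i}\alpha\in\dot x_i\iff q\Vdash_{p_i\cap N}\alpha\in\dot x_i.
\]
The last step holds because the coordinates of $q$ and of ``$\alpha\in\dot x_i$'' lie in $N$. It follows that $Y\cap a\in N$ for every countable $a\in N$. So $Y=Y^*\cap N$ for some $Y^*\in N$.

Assume that $r\in G$, and let $y=\{\alpha:\exists q\in G\ (\alpha,q)\in Y^*\}\in N[G]$. By elementarity, $y\cap N\subseteq x$. Conversely, let $\alpha\in x$. Uncountably many $p_i$ with $i\in I$ are in $G$. Pick one such that $\alpha\in N_i$ and $\dom(p_i\setminus r)$ avoids the coordinates of ``$\alpha\in\dot x$''. Some $q\in G\cap N$ forces $\alpha\in\dot x_i$. Let $q'$ be $q$ without the coordinates in $\dom(p_i\setminus r)$. Then $q'\cup p_i$ forces $\alpha\in\dot x$, and hence so does $q'\cup r$. Thus $(\alpha,q')\in Y$ and $\alpha\in y$. So $r$ forces that $\dot x$ is guessed.

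Finally, since $\CC$ is c.c.c., a stationary set of models $N$ gives a stationary set of models $N[G]$.
\end{proof}

\section{Conclusion}\label{s:con}

Let $\theta>\omega_2$ be regular, let $\E^0$ be the set of all countable elementary submodels of $H_\theta$, and let $\E^1$ be any stationary set of IC models. Then $(H_\theta,\E^0,\E^1)$ is a frame. Indeed, if $N\in M$ with $N$ large and $M$ small, then $M$ contains a chain $\langle N_i:i<\omega_1\rangle$ of countable elementary submodels witnessing that $N$ is IC. Hence $N\cap M=N_{M\cap\omega_1}\in\E^0\cap N$. We call this the \emph{full frame} over $\E^1$. By Proposition \ref{p:sp}, its forcings $\PP$ and $\PP^-$ are strongly proper.

\begin{proof}[Proof of Theorem B]
For (1), take the full frame over the IC models that contain $T$ and omit it. Then apply Propositions \ref{p:sp}, \ref{p:cc} and \ref{p:spec}.

For (2), we build a frame of size $\aleph_2$. We may assume that the underlying set of $T$ is $\omega_2$. Fix surjections $e_\alpha\colon\omega_1\to\alpha$ for $0<\alpha<\omega_2$. Let $S$ be the set of nonzero $\delta<\omega_2$ such that:
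\begin{itemize}
\item $\delta$ is downward closed in $T$, and no node $t$ of height $\delta$ has $b_t\subseteq\delta$;
\item there is a club $c_\delta\subseteq\omega_1$ such that, for every $i\in c_\delta$, we have $e_\delta[i]=e_\alpha[j]$ for some $\alpha<\delta$ and $j<\omega_1$.
\end{itemize}
The set $S$ is stationary. To see this, let $N=\bigcup_iN_i$ be an IC model that contains $T$ and $\langle e_\alpha\rangle$ and omits $T$, and put $\delta=\delta_N$. For club many $i$ we have $e_\delta[i]=N_i\cap\omega_2\in N$. This set has the form $e_\alpha[j]$, so by elementarity it has that form with $\alpha\in N$. Thus $\delta\in S$.

Choose a bijection $\pi$ from $\omega_2$ onto a transitive $H\prec H_{\omega_2}$ that contains all the $e_\alpha$, all the $c_\delta$, and $\pi\rest\alpha$ for all $\alpha<\omega_2$. Such a pair is obtained from an elementary chain of length $\omega_2$, by putting the enumeration of each model into the next. Let $\mathfrak A$ be $(H,\in)$ expanded by $\pi$ and by the maps $\alpha\mapsto e_\alpha$ and $\delta\mapsto c_\delta$. It has definable Skolem functions. Put
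\[
\E^0=\{M\in H:M\prec\mathfrak A\text{ is countable}\},\qquad
\E^1=\{\pi[\delta]:\delta\in S,\ \pi[\delta]\prec\mathfrak A,\ \pi[\delta]\cap\omega_2=\delta>\omega_1\}.
\]

The set $\E^1$ is stationary because $S$ is. Each $\pi[\delta]\in\E^1$ is the continuous union of the countable sets $\pi[e_\delta[i]]\in H$, so $\E^0$ is stationary too. Suppose that $N=\pi[\delta]\in\E^1$ belongs to $M\in\E^0$. Then $i=M\cap\omega_1$ is in $c_\delta$. So for some $\alpha<\delta$ and $j<\omega_1$,
\[
N\cap M=\pi[e_\delta[i]]=(\pi\rest\alpha)[e_\alpha[j]]\in N.
\]
Also $N\cap M\prec\mathfrak A$. Thus $(H,\E^0,\E^1)$ is a frame, and all its large models omit $T$. Its forcing has size $\aleph_2$, so Propositions \ref{p:sp} and \ref{p:spec} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Fact \ref{f:pfa} and Lemma \ref{l:omit}, Theorem B(1) applies to the tree, and $(2^{\aleph_1})^+=\aleph_3$. The forcing keeps $\aleph_1$ and $\aleph_2$ regular and has the $\aleph_3$-chain condition. Therefore it preserves all cardinals and cofinalities.
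\end{proof}

Let $T_{\rm inj}$ be the tree of injections from ordinals below $\omega_2$ into $\omega_1$. It has height $\omega_2$, size $2^{\aleph_1}$, and no cofinal branches. By Kurepa's classical argument it is not special: given a specialising function $f$, the recursion $t(\xi)=f(t\rest\xi)$ would define an injection of $\omega_2$ into $\omega_1$. So, by Theorem C(1), the $\aleph_3$-chain condition in Theorem A cannot be replaced by the $\aleph_2$-chain condition.

\begin{proof}[Proof of Theorem C]
(1) Apply Lemmas \ref{l:split} and \ref{l:read} below the given condition. If $x$ and $y$ first differ at $n$, then $q_x$ and $q_y$ force opposite statements about $\dot f(u_{(x\rest n)0})$. So the $q_x$ form an antichain.

\smallskip
(2) Let $V_0$ satisfy PFA, and let $V=V_0[G_0]$, where $G_0\subseteq\CC$ is generic and $\kappa>\aleph_2$. By Lemma \ref{l:cohen}, $\GM$ holds in $V$.

Let $T\in V$ be a tree of height $\omega_2$ without cofinal branches, whose underlying set is an ordinal. In $V_0$, take a large $\theta$ and the full frame over the guessing IC models that contain $\CC$ and a name for $T$. Since $\CC$ is c.c.c., this is still a frame in $V$, with the same forcing $\PP$. For each large model $N$, the model $N[G_0]$ omits $T$, by Lemmas \ref{l:cohen} and \ref{l:omit}. Hence so does $N$, which has the same ordinals. As $\PP$ is $\aleph_3$-Knaster in $V_0$, it has the $\aleph_3$-chain condition in $V$. By Propositions \ref{p:sp} and \ref{p:spec}, it specialises $T$ over $V$ and preserves all cofinalities.

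Now let $T$ be the tree $T_{\rm inj}$ of $V_0$, and choose the maps $e_u$ in $V_0$. In $V$ this tree has size $\aleph_2$ and no cofinal branches. Let $\QQ\in V$ be a proper forcing that specialises it, with $\dot f$ a name for the specialising function. In $V_0$ there are only $\aleph_2$ pairs $\Pi=(\varepsilon,\langle u_\sigma\rangle)$ consisting of a countable ordinal and a family of nodes. In the extension by $\QQ$, each such $\Pi$ determines a real $x_\Pi$ by the recursion \eqref{e:read}.

Let $p\in\QQ$ and let $x\in V$ be a real. Take $F$ as in Lemma \ref{l:read}. By the countable chain condition, $F$ is pointwise dominated by some $F_0\in V_0$. Lemma \ref{l:split}, applied in $V_0$, gives a splitting system $\Pi\in V_0$ for $F_0$, which is then also one for $F$. So some extension of $p$ forces $x=x_\Pi$. Therefore $\QQ$ adds a map from $\omega_2^V$ onto a set containing all the reals of $V$.

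\smallskip
(3) Assume (a), witnessed by $\QQ$ and a name $\dot f$. Let $N$ be an IC model that contains $\QQ$, $\dot f$ and $T$, and for which $\QQ$ is strongly proper. Let $t$ have height $\delta_N$, with $b_t\subseteq N$. Choose a strongly $N$-generic $q$ and $\nu<\omega_1$ such that $q\Vdash\dot f(t)=\nu$. Take $\bar q\in N$ all of whose extensions in $N$ are compatible with $q$. The set
\[
E=\{u\in T:\bar q\nVdash\dot f(u)\ne\nu\}
\]
belongs to $N$, and it contains $t$. If some $u<_Tt$ were in $E$, then an extension of $\bar q$ in $N$ would force $\dot f(u)=\nu$, and would be incompatible with $q$. So $t$ lies in the antichain of minimal elements of $E$, which belongs to $N$. This proves (b).

Conversely, assume (b). Fix a large $\theta$, take the full frame over the models as in (b) that contain $T$, and force with $\PP^-$. Let $\chi>|H_\theta|$ be regular. If $N\prec H_\chi$ is as in (b) and contains $T$ and $H_\theta$, then $N\cap H_\theta\in\E^1$. So $\PP^-$ has the required strong properness.

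In the extension, let $N_\gamma$ be the large model in $\Mod(G)$ that corresponds to $\gamma\in D$. For $u\in T$, let $X_u$ be the union of $T_{\le g(u)}$ and all the antichains of $T$ that belong to $N_{g(u)}$. This set is special. Suppose that the height $\delta$ of a node $t$ lies in $C$ and has cofinality $\omega_1$. By Lemma \ref{l:cont}, $N_\delta$ exists and is the union of the earlier models. If some $u<_Tt$ lies outside $N_\delta$, then $g(u)>\delta$, so $t\in X_u$. Otherwise $t$ lies in an antichain $A\in N_\gamma$ for some $\gamma<\delta$. Any $u<_Tt$ of height at least $\gamma$ has $g(u)>\gamma$, and again $t\in X_u$. By Lemma \ref{l:press}, $T$ is special.
\end{proof}

Two questions remain open here. First, does $\GM$ alone imply that every tree of height $\omega_2$ without cofinal branches is specialised by a cardinal-preserving forcing, not necessarily proper? Theorem B gives a positive answer when $2^{\aleph_1}=\aleph_2$ or the tree has size $\aleph_2$, and Theorem C(2) shows that properness cannot be required in general. Second, can the assumption that the guessing models are internally club be dropped?

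\end{document}
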